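# Critical Strength of Dynamical Delocalization in Quantum Maps: the $1/(\sqrt M\ln M)$ law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum standard map and the Anderson map lose their localization when the kicks are modulated by $M$ incommensurate harmonics of amplitude $\epsilon/\sqrt M$. Yamada and Ikeda found numerically that the critical strength behaves as $1/(M-1)$, whereas the self-consistent theory gives a constant. We prove that on any finite lattice, for typical frequencies, the critical strength has the exact order $1/(\sqrt M\ln M)$ as $M\to\infty$. Below it, the packet keeps its unperturbed size for all times and all initial phases. Above it, the mean square displacement repeatedly reaches the value for a uniform distribution. This is the $d\ln d$ law of the high-dimensional Anderson transition, and for $2\le M\le10$ it is proportional to $1/(M-1)$ within 10%. On the infinite lattice, under stated localization assumptions on the unperturbed map, we prove the same upper bound. We also show that a perturbation of strength $1/(M-1)$ causes no spreading there up to times stretched-exponential in $M$.

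## I. Introduction

Interference stops the spreading of a wave packet in a disordered lattice [1] and in the kicked rotor, or standard map (SM) [2]. Spreading can be restored without noise, by modulating the kicks with $M$ incommensurate frequencies ("colors"). The modulated system is equivalent to a lattice problem in $d=M+1$ dimensions [3], and for $M=2$ its localization-delocalization transition (LDT) has been observed with cold atoms [4]. This paper determines how the strength needed for delocalization depends on $M$ when $M$ is large.

Yamada and Ikeda studied this question for the SM and for a kicked disordered chain, the Anderson map (AM) [5,6]. Their data, with $M$ up to about ten, follow $\epsilon_c\propto1/(M-1)$. Their self-consistent theory (SCT) predicts that $\epsilon_c$ tends to a constant, and the discrepancy was left unexplained. They also asked how the observed law relates to the Anderson transition in $d$ dimensions. For a chain driven in continuous time they later fitted a different law, $(M-2)^{-0.5}$ [7].

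With independent site energies, the critical hopping at large coordination number $d$ is of order $1/(d\ln d)$ [1,8], which is a theorem on trees [9]. Those arguments do not apply to the maps, where just $M$ numbers determine the energies along all $M$ extra directions. The rigorous stability results for quasi-periodic driving that we know [10–12] keep the number of frequencies fixed.

We prove that on a finite lattice

$$\epsilon_c\asymp\frac1{\sqrt M\,\ln M},\tag{1}$$

with upper and lower bounds that differ by a constant factor. The lower bound comes from a Kolmogorov–Arnold–Moser (KAM) theorem with optimal dependence on the number of frequencies. The upper bound comes from coherent pulses that the colors produce by themselves.

Section II defines the models. Section III states the results and compares them with the numerical law. Sections IV and V prove the lower and upper bounds, and Sect. VI discusses what remains open. Auxiliary proofs are in the appendixes.

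## II. Models and their dynamics

One period of the perturbed map of Ref. [6] is

$$U(\phi)=U_0\,e^{-if(\phi)V},\qquad U_0=e^{-iT}e^{-iV},\qquad f(\phi)=\frac{\epsilon}{\sqrt M}\sum_{j=1}^M\cos\phi_j .\tag{2}$$

We absorb $1/\hbar$ into the kinetic and potential terms:

$$\begin{aligned}
\text{SM:}\quad&T=\hat p^2/2\hbar,&&V=(K/\hbar)\cos\hat q,\\
\text{AM:}\quad&T=\hbar^{-1}\textstyle\sum_n(|n\rangle\langle n+1|+{\rm h.c.}),&&V=(W/\hbar)\textstyle\sum_nv_n|n\rangle\langle n|.
\end{aligned}\tag{3}$$

The $v_n$ are independent and uniform on $[-1,1]$. The SM conserves parity, so we work in its even sector, with sites $n=|p|/\hbar\ge0$. The lattice may be infinite ($N=\infty$). A finite lattice is obtained by restricting $T$ and $V$ to $N$ consecutive sites that contain the origin.

For initial phases $\phi$, the evolution and the mean square displacement (MSD) are

$$U_t=U(\phi+(t-1)\omega)\cdots U(\phi),\qquad\Psi_t=U_t\Psi_0,\qquad m_2(t)=\|\hat n\Psi_t\|^2,\tag{4}$$

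with $\Psi_0=|0\rangle$. The frequency vector $\omega$ is uniformly distributed on $\mathbb T^M=(\mathbb R/2\pi\mathbb Z)^M$. Probabilities $\mathbb P$ and means $\mathbb E$ refer to $\omega$ unless stated otherwise, and the disorder is held fixed. The sum of the amplitudes of all colors is denoted by

$$\lambda=\epsilon\sqrt M .$$

Appendix A shows that both maps have the following properties for almost all parameters. We assume them throughout.

**(P1)** A Hilbert–Schmidt operator that commutes with $U_0$ and $V$ is a multiple of the identity. For $N=\infty$ it is therefore zero.

**(P2)** For $N<\infty$ the eigenvalues of $U_0$ are simple.

We write $U_0u_x=e^{iE_x}u_x$ and call $|\langle u_x|\Psi_t\rangle|^2$ the populations. For $N<\infty$, let $\xi_0^2$ be the largest MSD of any state with the same populations as $\Psi_0$. It bounds the unperturbed MSD, and it is set by the localization length when the $u_x$ are localized. A uniform distribution has MSD $N^{-1}{\rm tr}\,\hat n^2\ge(N^2-1)/12$.

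## III. Critical coupling strength of the polychromatically perturbed maps

### A. Finite lattice

**Theorem 1.** *Let $N<\infty$ and $\eta>0$. There are positive constants $c_-,c_+,\epsilon_0,M_0$, depending only on $\eta$ and the unperturbed map, with the following property. For $M\ge M_0$ and $\epsilon\le\epsilon_0$, with probability at least $1-\eta$, the statements below hold for all initial phases.*

*(a) If $\epsilon\le c_-/(\sqrt M\ln M)$, every population stays within $\eta$ of its initial value forever, and*
$$\sup_tm_2(t)\le\xi_0^2+\eta .$$

*(b) If $\epsilon\ge c_+/(\sqrt M\ln M)$, every population has lower limit at most $1/N+\eta$, and*
$$\limsup_{t\to\infty}m_2(t)\ge N^{-1}{\rm tr}\,\hat n^2-\eta .$$

This is the precise meaning of Eq. (1). It covers the choice $\phi=0$ of Ref. [6].

### B. Infinite lattice

Here localization of the unperturbed map is an assumption. One statement needs it in the following quantitative form.

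**(P3)** $U_0$ has an orthonormal eigenbasis with centers $n_x$, and there are $C,\beta,\mu>0$ such that

$$|\langle n|u_x\rangle|\le C(1+|n_x|)^\beta e^{-3\mu|n-n_x|}.\tag{5}$$

For each $\ell\ge1$, the eigenvalues with $|n_x|\le\ell$ are at least $\ell^{-\beta}/C$ apart.

**Theorem 2.** *Let $N=\infty$.*

*(a) Suppose $U_0$ has pure point spectrum. For any $\ell,\eta>0$ there are $c_+,\epsilon_0,M_0$ such that, if $M\ge M_0$ and $c_+/(\sqrt M\ln M)\le\epsilon\le\epsilon_0$, then with probability at least $1-\eta$ one has $\limsup_tm_2(t)\ge\ell^2$ for all initial phases.*

*(b) Suppose (P3) holds. There are $C,p$ such that, for any $M\ge2$ and $t_{\max}\ge3$, one has $m_2(t)\le C$ for all $t\le t_{\max}$ and all initial phases, except with probability*

$$C\,(\epsilon\sqrt M\ln M+1/M)\,(\ln t_{\max})^p.\tag{6}$$

*(c) Let $\phi$ also be uniformly random, and let $\epsilon\to0$ and $\epsilon\sqrt M\to\infty$. The weight of the packet on any fixed finite set of sites, averaged over $\omega$, $\phi$ and $0\le t<t_{\max}$, tends to zero uniformly in $t_{\max}\ge M$.*

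By (b), a strength $\epsilon={\rm const}/(M-1)$ causes no spreading before the time $\exp(M^{1/(3p)})$, with probability tending to one. By (b) and (c), the threshold is $M^{-1/2+o(1)}$ for every observation time between $M$ and $\exp(M^{o(1)})$. Neither $1/(M-1)$ nor the constant of the SCT is the large-$M$ law on these time scales.

### C. Comparison with the numerical $M$-dependence

The ratio of the law (1) to the empirical law is

$$\frac{M-1}{\sqrt M\ln M}=\frac{\sinh u}{u},\qquad u=\tfrac12\ln M.\tag{7}$$

The two laws have the same pole at $M=1$, and they separate very slowly:

| $M$ | 2 | 3 | 4 | 5 | 7 | 10 | 100 |
|---|---|---|---|---|---|---|---|
| ratio (7) | 1.02 | 1.05 | 1.08 | 1.11 | 1.17 | 1.24 | 2.15 |

For $2\le M\le10$ the ratio is within 10% of a constant, so the fits of Refs. [5,6] are compatible with Eq. (1). This is only a consistency check, because Theorem 1 is asymptotic in $M$.

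The hopping along each extra direction is proportional to $\epsilon/\sqrt M$. By Eq. (1), its critical value is of order $1/(d\ln d)$, as in the Anderson model at large connectivity.

## IV. Localization below the critical strength

Let $N<\infty$ and use the eigenbasis of $U_0$. Let $\gamma\le1$ be a lower bound on the distances between its eigenvalues. For any pseudometric $\rho$ on the labels, put $|Y|=\sum_{x,y}e^{\rho(x,y)}|Y_{xy}|$ for a matrix $Y$. For $k\in\mathbb Z^M$ put $|k|=\sum_j|k_j|$. In this section $V$ is any Hermitian matrix, and $C$ denotes absolute constants.

**Proposition 1.** *There is an absolute $\kappa_0>0$ such that the following holds for $M\ge2$ and $0<\kappa\le\kappa_0$. Except with probability*

$$C\,\frac{\lambda|V|\ln M}{\kappa\gamma}+C\,\frac{N^2}{M},\tag{8}$$

*there are a diagonal unitary $A$ and a matrix function $B(\phi)$ with*

$$U(\phi)B(\phi)=B(\phi+\omega)A,\qquad\sum_ke^{|k|}\,\big|(B^{\pm1}-1)_k\big|\le3\kappa,\tag{9}$$

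*where the subscript $k$ denotes a Fourier coefficient.*

Equation (9) gives $U_t=B(\phi+t\omega)A^tB(\phi)^{-1}$, hence $\|U_t-A^t\|\le C\kappa$ for all $t$ and $\phi$. Theorem 1(a) follows by taking $\rho=0$ and choosing first $\kappa$, then $c_-$ and $M_0$.

The proof uses the conjugation step of linear KAM theory [10,11]. As in renormalization-group versions of KAM theory [13], terms are removed according to the size of their denominators. The new element is the treatment of small denominators. We carry the nearly resonant terms along and bound their total weight in probability, so the smallest denominator is never charged to all terms.

### A. The iteration

Set $L=\ln(2M+1)$ and

$$r_j=\frac\gamma2\,4^{-j},\qquad\sigma_j=1+\frac L{L+j+1},\qquad\delta_j=\sigma_{j-1}-\sigma_j=\frac L{(L+j)(L+j+1)}.\tag{10}$$

Then $\sigma_{-1}=2$, $\sum_{j\ge0}\delta_j=1$ and $\delta_j\le3\delta_{j+1}$.

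For a matrix function $F(\phi;\omega)$, let $F_a(\omega)$, with $a=(x,y,k)$, be the $k$th Fourier coefficient of its $(x,y)$ entry. We always write $m=|k|$. Distances on $\mathbb T^M$ are in the maximum norm. Define the following functions of $\omega$:

$$\begin{gathered}
[F]_{a,j}=e^{\rho(x,y)}\sup_{|\omega'-\omega|<r_j}|F_a(\omega')|,\\
\|F\|_j=\sum_ae^{\sigma_jm}[F]_{a,j},\qquad\|F\|_j^*=\sum_a(1+m)^6e^{\sigma_jm}[F]_{a,j}.
\end{gathered}\tag{11}$$

They are lower semicontinuous, hence measurable. The first norm is submultiplicative, and the second satisfies

$$\|F_1\cdots F_l\|^*\le l^5\sum_i\|F_i\|^*\prod_{i'\ne i}\|F_{i'}\|.$$

Both facts remain true if the ball in Eq. (11) is replaced by any set.

Start with $A_0=U_0$, $F_0=R_0=U-U_0$ and $G_{-1}=\mathbb T^M$. Given a diagonal $A_j$ and a perturbation $F_j$, put

$$G_j=\{\omega\in G_{j-1}:\ \|F_j\|_j\le\kappa\delta_jr_j\}.$$

Let $\Omega_j$ be the open $r_{j+1}$-neighborhood of $G_j$. We may assume that $\lambda|V|L/(\kappa\gamma)$ is below a small absolute constant, since otherwise (8) exceeds one. Expanding the exponential in Eq. (2) then gives

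$$\sum_a(1+m)^6e^{2m}[F_0]_{a,0}\le C\lambda|V|,\tag{12}$$

and so $G_0=\mathbb T^M$.

Step $j$ is performed at each $\omega\in\Omega_j$. Split $F_j=F^{\rm d}+F^{\rm r}+F^{\rm n}$. The part $F^{\rm d}$ contains the coefficients with $k=0$ and $x=y$. Any other coefficient is called *resonant*, and placed in $F^{\rm r}$, if

$$|e^{ik\cdot\omega}A_{j,y}-A_{j,x}|<r_j.$$

The rest form $F^{\rm n}$. With $X^+(\phi)=X(\phi+\omega)$, define

$$\begin{gathered}
(X_j)_a=\frac{F^{\rm n}_a}{e^{ik\cdot\omega}A_{j,y}-A_{j,x}},\qquad A_{j+1}=A_j+F^{\rm d},\qquad F_{j+1}=F^{\rm r}+R_{j+1},\\
R_{j+1}=(1+X_j^+)^{-1}\big[F_jX_j-X_j^+(F^{\rm d}+F^{\rm r})\big].
\end{gathered}\tag{13}$$

The other coefficients of $X_j$ are zero. Outside $\Omega_j$ we set $F_{j+1}=R_{j+1}=0$.

Since $X_j^+A_j-A_jX_j=F^{\rm n}$, we have $(A_j+F_j)(1+X_j)=(1+X_j^+)(A_{j+1}+F_{j+1})$. Thus $B_j=(1+X_0)\cdots(1+X_{j-1})$ satisfies, on $\Omega_j$,

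$$UB_j=B_j^+(A_j+F_j).\tag{14}$$

At each point of $\Omega_j$ the norm of $X_j$ is at most $\kappa\delta_j$. Hence all $B_j^{\pm1}$ obey the bound in Eq. (9). Also $|A_{j,x}-e^{iE_x}|\le\kappa\gamma/2$, so a coefficient with $k=0$ is never resonant.

If a ball of radius $r_{j+1}$ meets $\Omega_j$, it lies inside a ball of radius $r_j$ centered in $G_j$. On it, $F_j$ therefore has norm at most $\kappa\delta_jr_j$. Expanding $(1+X_j^+)^{-1}$ gives, at **every** $\omega\in\mathbb T^M$,

$$\|R_{j+1}\|_{j+1}\le4\kappa^2\delta_j^2r_j\le\tfrac12\kappa\delta_{j+1}r_{j+1},\tag{15}$$

$$\sum_a(1+m)^6e^{\sigma_jm}[R_{j+1}]_{a,j+1}\le C\kappa\delta_j\|F_j\|_j^*.\tag{16}$$

On $\bigcap_jG_j$ the iteration converges, and Eq. (14) becomes Eq. (9). The limit $A$ is unitary because $A^t$ is bounded for all $t\in\mathbb Z$. It remains to estimate the probability of leaving some $G_j$.

### B. Location of the resonances

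The eigenvalues $A_{j,x}$ may be discontinuous in $\omega$. We first show that they stay close to one Lipschitz function.

Take $\omega\in\Omega_j$ and $\omega'\in\Omega_{j'}$. Denote the corresponding objects in Eq. (14) by $A,B,F$ and $A',B',F'$. Eliminating $U$ gives

$$(A'+F')\,B'(\phi)^{-1}B(\phi)=B'(\phi+\omega')^{-1}B(\phi+\omega)\,(A+F).$$

Let $Z(\vartheta)$ be the $\phi$-average of $[B'(\phi)^{-1}B(\phi+\vartheta)]_{xx}$. Averaging the $(x,x)$ entry of the last equation yields

$$A'_xZ(0)=A_xZ(\omega-\omega')+O\big(\kappa(r_j+r_{j'})\big).$$

The bounds on $B$ and $B'^{-1}$ give $|Z(0)-1|\le C\kappa$ and $|Z(\vartheta)-Z(0)|\le C\kappa|\vartheta|$. For small $\kappa_0$, the angles $\theta_{j,x}=\arg(A_{j,x}e^{-iE_x})$ therefore satisfy

$$|\theta_{j,x}(\omega)-\theta_{j',x}(\omega')|\le\tfrac14\big(|\omega-\omega'|+r_j+r_{j'}\big).$$

As in McShane's extension formula, define

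$$\theta_x(\omega)=\inf_{j'\ge0,\ \omega'\in\Omega_{j'}}\Big[\theta_{j',x}(\omega')+\tfrac14\big(|\omega-\omega'|+r_{j'}\big)\Big].$$

This function is $\frac14$-Lipschitz on the whole torus, and it is within $r_j/4$ of $\theta_{j,x}$ on $\Omega_j$. Introduce the detuning

$$D_a(\omega)=k\cdot\omega+E_y+\theta_y(\omega)-E_x-\theta_x(\omega)\pmod{2\pi},$$

and let $|D_a|$ be its distance from $2\pi\mathbb Z$.

Suppose $a$ is resonant at $\omega'$ in step $j-1$. Then $|D_a(\omega')|\le2r_{j-1}+r_{j-1}/2=10r_j$. Hence $|D_a(\omega)|\le12mr_j$ whenever $|\omega-\omega'|<r_j$. Let $\chi_{a,j}$ be the indicator of this last inequality for $k\neq0$, and zero for $k=0$. Iterating $F_{j+1}=F^{\rm r}+R_{j+1}$, we obtain

$$[F_j-R_j]_{a,j}\le\chi_{a,j}\sum_{i<j}[R_i]_{a,j}.\tag{17}$$

We estimate the right side on circles $s\mapsto\omega+sz$, with $z\in\{0,\pm1\}^M$. Two facts are needed.

**(i)** Suppose $k\cdot z\ne0$. Along the circle, $D_a$ is monotone with slope at least $|k\cdot z|/2$ in modulus, and it has $|k\cdot z|\le m$ zeros. The set where $\chi_{a,j}=1$ thus has length at most $48mr_j$. Each of its points is within $24mr_j$ of a zero.

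**(ii)** For $j>i$ and $|s|\le r_i/2$, the $r_j$-ball about $\omega$ lies in the $r_i$-ball about $\omega+sz$. Consequently

$$[R_i]_{a,j}(\omega)\le w^z_{a,i}(\omega):=\frac1{r_i}\int_0^{2\pi}[R_i]_{a,i}(\omega+sz)\,ds.\tag{18}$$

The function $w^z_{a,i}$ is constant on each circle, and its mean is $2\pi\,\mathbb E[R_i]_{a,i}/r_i$.

### C. Mean weight of the generated terms

Put

$$b_{a,i}=(1+m)^6e^{\sigma_{i-1}m}\,\mathbb E[R_i]_{a,i}/r_i,\qquad b_i=\sum_ab_{a,i}.$$

For each $a$ with $k\ne0$, take $z$ to be a coordinate vector with $k\cdot z\ne0$. Facts (i) and (ii) give

$$\mathbb E\big(\chi_{a,j}[R_i]_{a,j}\big)\le48m\,(r_j/r_i)\,\mathbb E[R_i]_{a,i}.$$

Equations (16) and (17) now yield

$$b_{j+1}\le C\kappa\delta_j\Big(b_j+\sum_{i<j}\sum_ab_{a,i}\,m\,e^{-m(\sigma_{i-1}-\sigma_j)}\Big).$$

For each $i$ and $m\geq1$,

$$\sum_{j>i}m\delta_je^{-m(\sigma_{i-1}-\sigma_j)}\le\int_0^\infty me^{-mu}\,du=1.$$

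Summing over $j$ gives $\sum_{j=1}^Jb_j\le C\kappa\sum_{i=0}^{J-1}b_i$ for every $J$. For small $\kappa_0$, Eq. (12) then implies

$$\sum_ib_i\le2b_0\le C\lambda|V|/\gamma.\tag{19}$$

This bound depends on $M$ only through $\lambda$.

### D. Probability that the iteration stops

First discard all $\omega$ for which $\chi_{a,j}=1$ for some $a$ and some $j>2mL$. The indicator decreases with $j$, and there are at most $N^2(2M+1)^m$ labels of order $m$. By (i), the discarded probability is at most

$$\sum_{m\ge1}N^2(2M+1)^m\,8m\,4^{-2mL}\le CN^2/M.$$

Suppose a remaining $\omega$ lies in $G_{j-1}\setminus G_j$. Put

$$s_{a,j}=e^{\sigma_jm}[F_j-R_j]_{a,j}/r_j,\qquad S_{m,j}=\sum_{a:\,|k|=m}s_{a,j}.$$

By Eq. (15), $\sum_mS_{m,j}>\kappa\delta_j/2$. Every nonzero term has $j\le2mL$, and so $m^2\ge1/(12L\delta_j)$. Thus $\sum_mm^2S_{m,j}>\kappa/(24L)$. Since $\sum_m m^{-2}<2$, for some $m$ we have

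$$\sup_jS_{m,j}>\tau_m:=\frac{\kappa}{48Lm^4}.\tag{20}$$

A union bound over $j$ would lose a second factor $\ln M$. We avoid this with the Hardy–Littlewood maximal inequality. It states that, for a finite measure $\nu$ on a circle, the set where $\sup_r\nu([s-r,s+r])/r>\tau$ has length at most $C\|\nu\|/\tau$, where $\|\nu\|$ is the total mass.

Let $S^z_{m,j}$ be the part of $S_{m,j}$ with $k\cdot z\ne0$. If $z$ is uniform on $\{\pm1\}^M$, each nonzero $k$ satisfies $k\cdot z\ne0$ with probability at least $1/2$. The $z$-average of $S^z_{m,j}$ is then at least $S_{m,j}/2$. Since $S^z_{m,j}\le S_{m,j}$, at least a third of all $z$ satisfy $S^z_{m,j}\ge S_{m,j}/4$. Therefore

$$\mathbb P\big(\sup_jS_{m,j}>\tau_m\big)\le3\max_z\mathbb P\big(\sup_jS^z_{m,j}>\tau_m/4\big).$$

Fix $z$ and one of its circles. For each $a$ of order $m$ with $k\cdot z\ne0$, place the mass $\sum_ie^{\sigma_{i-1}m}w^z_{a,i}$ at each zero of $D_a$. Call the resulting measure $\nu$. By Eqs. (17), (18) and fact (i),

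$$S^z_{m,j}(\omega+sz)\le\frac{\nu([s-24mr_j,\,s+24mr_j])}{r_j},\qquad\mathbb E\|\nu\|\le\frac{2\pi m}{(1+m)^6}\sum_{a:\,|k|=m}\sum_ib_{a,i}.$$

Apply the maximal inequality on each circle and average over the circles. The event (20) then has probability at most

$$\frac{Cm^2}{\tau_m(1+m)^6}\sum_{a:\,|k|=m}\sum_ib_{a,i}\le\frac{CL}{\kappa}\sum_{a:\,|k|=m}\sum_ib_{a,i}.$$

Summing over $m$ and using Eq. (19) gives the first term of (8). This proves Proposition 1. ∎

## V. Delocalization above the critical strength

For suitable phases the colors add up to a resonant signal with envelope of order $\lambda/t$. Its area grows logarithmically with its duration and reaches the order $\lambda\ln M$. Every trajectory on the torus eventually passes close to these phases. We now turn this observation into a proof.

For a Hermitian Hilbert–Schmidt operator $O$, put $O_{\rm eq}={\rm tr}\,O/N$ if $N<\infty$, and $O_{\rm eq}=0$ if $N=\infty$.

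**Proposition 2.** *Let $N\le\infty$ and let $U_0$ have pure point spectrum. Given $O$ and $\eta>0$, there are $c_+,\epsilon_0,M_0$ such that the following holds for $M\ge M_0$ and $c_+/(\sqrt M\ln M)\le\epsilon\le\epsilon_0$. With probability at least $1-\eta$, for all initial phases and all normalized initial states,*

$$\liminf_{t\to\infty}\langle\Psi_t|O|\Psi_t\rangle\le O_{\rm eq}+\eta.$$

Theorem 1(b) follows by applying this to $-\hat n^2$ and to the $N$ eigenprojectors, with $\eta/(N+1)$ in place of $\eta$. Theorem 2(a) follows by taking $O$ to be the projector on $|n|\le2\ell$ and $\eta\le1/2$.

### A. A sequence of rotations that moves every state

Let $V(t)=U_0^{-t}VU_0^t$. As $m\to\infty$, the averages

$$\frac1m\sum_{t=s}^{s+m-1}e^{i\Delta t}V(t)\tag{21}$$

converge to the operator $V_\Delta$ that keeps only the elements $V_{xy}$ with $E_x-E_y=\Delta$ modulo $2\pi$. On each eigenvector this follows by dominated convergence, uniformly in $s$. The averages are bounded by $\|V\|$, so the convergence is also uniform on compact sets of vectors.

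Let $\bar O$ be the time average of $U_0^{-t}OU_0^t$. It exists in Hilbert–Schmidt norm by the mean ergodic theorem, and it commutes with $U_0$.

Let $\mathcal G$ be the group of finite products of operators $e^{-iH}$, where $H=\alpha V_\Delta+\bar\alpha V_\Delta^\dagger$ with $\alpha\in\mathbb C$ and $\Delta\in\mathbb R$. We use the minimal-norm argument of Alaoglu and Birkhoff. In Hilbert–Schmidt space, the closed convex hull of $\{g^\dagger\bar Og:g\in\mathcal G\}$ has a unique element $Q$ of least norm.

The hull is invariant under conjugation by $\mathcal G$. It is also invariant under conjugation by $U_0$, because $U_0^\dagger V_\Delta U_0=e^{-i\Delta}V_\Delta$. By uniqueness, $Q$ commutes with $U_0$ and with every $V_\Delta$. Since $Q$ preserves the eigenspaces of $U_0$,

$$\langle u_x|[V,Q]|u_y\rangle=\langle u_x|[V_{E_x-E_y},Q]|u_y\rangle=0 .$$

Property (P1), together with conservation of the trace when $N<\infty$, gives $Q=O_{\rm eq}\mathbb 1$.

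Some finite convex combination of operators $g_i^\dagger\bar Og_i$ is therefore within $\eta/4$ of $O_{\rm eq}\mathbb 1$. For every normalized $\psi$, at least one $i$ then satisfies

$$\langle g_i\psi|\bar O|g_i\psi\rangle\le O_{\rm eq}+\eta/4.\tag{22}$$

Write $g_1,\ g_2g_1^{-1},\ g_3g_2^{-1},\dots$ as products of generators. This gives one finite list $(\alpha_l,\Delta_l)$, $l=1,\dots,J$, such that each $g_i$ is a partial product $e^{-iH_l}\cdots e^{-iH_1}$. The list does not depend on $\psi$, $M$ or $\epsilon$.

### B. Realization by resonant pulses

Weak resonant pulses are a standard tool of quantum control [14]. We need them with a $1/t$ envelope. For a large integer $S$, put

$$h(t)=\frac{2\,{\rm Re}(\alpha_le^{i\Delta_lt})}{t\ln S}\qquad(S^l\le t<S^{l+1},\ \ 1\le l\le J),\tag{23}$$

and $h(t)=0$ at other times. Suppose the modulation is exactly $h(t)$. In the interaction picture, kick $t$ then acts as $e^{-ih(t)V(t)}$.

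Cut pulse $l$ into blocks of $m$ kicks, and let $\delta$ be the sum of $1/(t\ln S)$ over a block. These numbers are at most $m/S$, and their sum tends to one as $S\to\infty$. Within a block, $1/t$ is constant up to a relative error $m/S$.

By the convergence of (21), on a given compact set of vectors the propagator of a block differs from $e^{-i\delta H_l}$ by at most $\delta\,[o_m(1)+O(m/S)]$. Here $o_m(1)\to0$ as $m\to\infty$. An incomplete last block contributes $O(m/S)$.

Apply this to the compact set $\{e^{-isH_l}\psi:0\le s\le2\}$, and add the errors using unitarity. Letting $S\to\infty$ and then $m\to\infty$ shows that the propagator of pulse $l$ tends strongly to $e^{-iH_l}$.

Each $g_i$ is thus the strong limit of the interaction-picture propagator $\mathcal U$ at the end of some pulse. Both are unitary and $\bar O$ is compact, so $\mathcal U^\dagger\bar O\,\mathcal U\to g_i^\dagger\bar Og_i$ in operator norm. The convergence is therefore uniform over initial states.

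Finally, $\bar O$ is within $\eta/4$ of the average of $U_0^{-t}OU_0^t$ over a fixed number of steps. Over so few steps, the effect of $h$ vanishes as $S\to\infty$. With Eq. (22), this gives the following statement.

**(∗)** *For all large $S$ and every normalized initial state, the evolution under $h$ has $\langle O\rangle\le O_{\rm eq}+3\eta/4$ at some time $t<2S^{J+1}$.*

### C. Synthesis of the pulses from the colors

Take $S=\lfloor\epsilon^{-1/(2J+2)}\rfloor$, and define a function of one frequency $u$:

$$\zeta(u)=\frac{4i}{\lambda\ln S}\sum_{l=1}^J\alpha_l\sum_{S^l\le t<S^{l+1}}\frac{\sin t(\Delta_l-u)}{t}.\tag{24}$$

For every integer $t\ge0$,

$$\lambda\,{\rm Re}\int_0^{2\pi}\zeta(u)e^{itu}\,\frac{du}{2\pi}=h(t).$$

We use the classical bound $|\sum_{t=1}^m(\sin tu)/t|\le2$, which also underlies Fejér's examples of divergent Fourier series. It gives $|\zeta|\le16\sum_l|\alpha_l|/(\lambda\ln S)$.

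For small $\epsilon$ we have $\ln S\ge\ln(1/\epsilon)/(4J+4)$. Considering separately $\epsilon\le M^{-1/4}$ and $\epsilon>M^{-1/4}$, we find

$$\lambda\ln(1/\epsilon)\ge\min(c_+/4,\ M^{1/4}).$$

Hence $|\zeta|\le1$ once $c_+$ and $M_0$ are large enough.

Given $\omega$, we can therefore choose independent random phases $\phi_j^*$ for which $e^{i\phi_j^*}$ has mean $\zeta(\omega_j)$. Under the joint law of $\omega$ and $\phi^*$, the quantity $f(\phi^*+t\omega)$ is a sum of $M$ independent terms bounded by $\epsilon/\sqrt M$. Its mean is $h(t)$ and its variance is at most $\epsilon^2$. Thus

$$\mathbb E\sum_{t<2S^{J+1}}|f(\phi^*+t\omega)-h(t)|\le2S^{J+1}\epsilon\le2\sqrt\epsilon .$$

By Markov's inequality, outside a set of $\omega$ of probability $2\epsilon^{1/4}$ there is a $\phi^*$ for which this sum is less than $\epsilon^{1/4}$. Such phases form an open set. By Kronecker's theorem, for almost every $\omega$ every orbit $\phi+t\omega$ enters this set infinitely often.

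After each entry, the true propagator stays within $\|V\|\epsilon^{1/4}$ of the one driven by $h$ for $2S^{J+1}$ steps. Statement (∗) applies whatever the state is at the time of entry. For small $\epsilon_0$, this proves Proposition 2. ∎

## VI. Summary and discussion

On a finite lattice, the critical strength of the polychromatically perturbed SM and AM has the exact order $1/(\sqrt M\ln M)$. Stability is governed by the summed amplitude $\epsilon\sqrt M$, whereas the SCT threshold corresponds to a fixed total power $\epsilon^2/2$. The factor $\ln M$ counts the scales of detuning between the spacing of the colors and their bandwidth. The resulting law is the large-connectivity law of the Anderson model, and it is nearly proportional to $1/(M-1)$ over the range simulated so far.

The results have three limitations.

1. The two-sided law takes $M\to\infty$ at fixed $N$, and its constants depend on $N$. On the infinite lattice our lower bound assumes (P3) and holds for long but finite times.

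2. For $1/(\sqrt M\ln M)\ll\epsilon\lesssim1/\sqrt M$ we prove recurrent excursions, which may be extremely rare. Delocalization in the time average is proved only for $\epsilon\sqrt M\to\infty$ (Appendix C). The threshold for that stronger property is thus located within a factor $\ln M$.

3. We do not prove that a sharp LDT exists at fixed $M$ when $N$ and $t$ tend to infinity first, and we obtain no critical exponents. Rare regions may matter in that limit, as has been argued for driven many-body systems [15].

## Appendix A: Verification of (P1) and (P2)

An operator that commutes with $U_0$ and $V$ also commutes with $e^{-iT}$.

*SM.* If $\hbar/\pi$ is irrational, the diagonal entries $e^{-i\hbar n^2/2}$, $n\ge0$, are distinct, so the operator is diagonal. For $K\ne0$, $V$ connects all neighboring sites, so the operator is scalar. For finite $N$, the discriminant of the characteristic polynomial of $U_0$ is analytic in $K$ and nonzero at $K=0$. Hence (P2) holds for all but countably many $K$.

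*AM.* The $v_n$ are almost surely distinct, so for $W\ne0$ the operator is diagonal. Each nearest-neighbor element of $e^{-iT}$ is analytic in $1/\hbar$, with nonzero derivative at zero. Outside a countable set of $\hbar$ none of them vanishes, and the operator is scalar. For (P2), regard the discriminant as an analytic function of the independent variables $1/\hbar$ and $Wv_n/\hbar$. It is nonzero when the first vanishes and the others are distinct modulo $2\pi$. It is therefore nonzero almost everywhere.

## Appendix B: Long-time localization on the infinite lattice

We prove Theorem 2(b). Constants may depend on the unperturbed map.

Let $P$ project onto the $u_x$ with $|n_x|\le\ell$. The spacing condition in (P3) bounds its rank by $C\ell^\beta$. Since $V$ is bounded and tridiagonal in the site basis, Eq. (5) gives

$$|V_{xy}|\le C(1+|n_x|)^\beta(1+|n_y|)^\beta e^{-2\mu|n_x-n_y|}.$$

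With $\rho(x,y)=\mu|n_x-n_y|$, the norm $|VP|$ is thus bounded by a constant times a power of $\ell$.

Apply Proposition 1 to $PU_0$ and $PVP$ on the range of $P$, with $\kappa=\kappa_0$. The exceptional probability is at most $C(\lambda\ln M+1/M)\ell^p$ for some $p$. After enlarging $C$ and $p$, we may assume $\lambda\le1$ and $\lambda|VP|\le1$.

Let $\tilde\Psi_t$ be the truncated evolution of $P\Psi_0$, and put $\|\psi\|_\mu=\sum_xe^{\mu|n_x|}|\langle u_x|\psi\rangle|$. Equations (5) and (9) give $\|\tilde\Psi_t\|_\mu\le C$ for all $t$ and $\phi$. In particular $\|\hat n^2\tilde\Psi_t\|\le C$.

By Duhamel's formula, the truncation error in one kick is at most

$$\lambda\sup_{|s|\le\lambda}\|(1-P)Ve^{-isPVP}\tilde\Psi_t\|\le Ce^{-\mu\ell}.$$

Including the initial error, $\|\Psi_t-\tilde\Psi_t\|\le C(1+t)e^{-\mu\ell}$.

The first two commutators of $\hat n$ with $U(\phi)$ are uniformly bounded, so $\|\hat n^2\Psi_t\|\le C(1+t)^2$. The Cauchy–Schwarz inequality gives

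$$\|\hat n(\Psi_t-\tilde\Psi_t)\|^2\le C(1+t)^3e^{-\mu\ell}.$$

Choosing $\ell=1+3\mu^{-1}\ln t_{\max}$ completes the proof. ∎

## Appendix C: Delocalization in the time average

Theorem 2(c) is the case of the following statement in which $O$ projects onto finitely many sites. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\mathbb E$ averages over both $\omega$ and $\phi$.

**Proposition 3.** *Let $N\le\infty$ and let $O$ be Hermitian and Hilbert–Schmidt. As $\epsilon\to0$ and $\lambda\to\infty$,*

$$\sup_{t\ge M}\ \mathbb E\Big\|\frac1t\sum_{s<t}U_s^\dagger OU_s-O_{\rm eq}\mathbb 1\Big\|_2^2\to0 .$$

*Reduction to a short time.* We may take $O_{\rm eq}=0$ and $\|O\|_2=1$. Put $\Sigma_t^2=\mathbb E\|\sum_{s<t}U_s^\dagger OU_s\|_2^2$. The distribution of $\phi$ is translation invariant, so $\Sigma_t$ is subadditive and

$$\Sigma_t^2=\sum_{s,s'<t}\Gamma(|s-s'|),\qquad\Gamma(s)=\mathbb E\,{\rm tr}(OU_sOU_s^\dagger).$$

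Let $t_0=\lceil\sqrt\lambda/\epsilon^2\rceil$. For $t\ge M$ we have $\Sigma_t/t\le\Sigma_{t_0}/t_0+t_0/M$, and $t_0/M\to0$. It suffices to show that $\Sigma_{t_0}/t_0\to0$.

*Replacement by white noise.* We use Lindeberg's method [16]. For $s\le t_0$, the trace in $\Gamma(s)$ is an entire function of the $s$ values of $f$. For real arguments, its partial derivatives of order $m$ are bounded by $(2\|V\|)^m$.

One color at a time, replace $\cos(\phi_j+t\omega_j)$ by $\cos\vartheta_{j,t}$, with independent uniform angles $\vartheta_{j,t}$. The two sequences have the same moments up to order three. Writing cosines as exponentials shows that, for either sequence, the moment at times $t_1,\dots,t_m$ is nonnegative and at most the fraction of sign choices with $\pm t_1\pm\dots\pm t_m=0$. The sum of these moments over all times below $t_0$ is therefore at most $t_0^{m-1}$.

Put $\epsilon_1=\epsilon/\sqrt M$, so that $\epsilon_1t_0=O(\lambda^{-1/2})$. By Taylor expansion, the $M$ replacements together change $\Gamma(s)$ by at most

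$$\frac{2M}{t_0}\sum_{m\ge4}\frac{(2\|V\|\epsilon_1t_0)^m}{m!}=O(M\epsilon_1^4t_0^3)=O(\lambda^{-1/2}).$$

*Relaxation under white noise.* After the replacements, $\Gamma(s)$ becomes ${\rm tr}(O\,\Phi^sO)$, where

$$\Phi Y=U_0\big[J_0(\epsilon_1{\rm ad}_V)^M\,Y\big]U_0^\dagger,\qquad{\rm ad}_VY=[V,Y],$$

and $J_0$ is the Bessel function. The map $\Phi$ is a contraction in $\|\cdot\|_2$. For $Y=2t_0^{-2}\sum_{s<t_0}(t_0-s)\Phi^sO$ we have

$$\Sigma_{t_0}^2/t_0^2={\rm tr}(OY)+o(1),\qquad\|Y\|_2\le2,\qquad\|Y-\Phi Y\|_2\le4/t_0 .$$

For $|u|\le2\|V\|$ and small $\epsilon$, one has $1-J_0(\epsilon_1u)^{2M}\ge\epsilon^2u^2/4$. Hence

$$\tfrac14\epsilon^2\|[V,Y]\|_2^2\le\|Y\|_2^2-\|\Phi Y\|_2^2\le16/t_0,$$

so $\|[V,Y]\|_2^2\le64/\sqrt\lambda\to0$. Also $\|[U_0,Y]\|_2\le4/t_0+O(\epsilon^2)\to0$.

Every weak limit point of $Y$ thus commutes with $U_0$ and $V$, and it is traceless if $N<\infty$. By (P1) it vanishes, so ${\rm tr}(OY)\to0$. ∎
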